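\documentclass[11pt,onecolumn]{article}
\usepackage{times,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\homo}[1]{{\sf H}_{#1}}
\newcommand{\ann}{\mathrm{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Annotating Curves with Corner Distances, and\\ Optimal Homology Bases on Surfaces in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a weighted graph of size $n$ embedded on a closed orientable surface of genus $g$. We show how to annotate a sequence of crossings with a coarse triangulation of the surface by four numbers, so that the annotation of a concatenation is obtained from those of its parts in logarithmic time. The annotations determine the exact weight of the shortest closed curve with a given sequence of crossings. The tables that support them are built once, in time near-linear in $n$.\\
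\\
With these annotations, the dependence on the genus in the basic optimal cycle problems becomes additive. We compute a shortest homology basis in $\Ot(n+g^4)$ expected time, plus time near-linear in the output, where the best previous bound was $O(g^3n\log n)$. We compute a shortest cycle in a given $\ZZ_2$-homology class in $\Ot(n)+2^{O(g)}$ expected time instead of $2^{O(g)}n\log n$. We also find, with high probability, a shortest non-separating cycle in $\Ot(n+g^3)$ time and a shortest non-contractible cycle in $\Ot(n+g^2)$ time instead of $O(g^2n\log n)$. The exponent of $g$ in the last bound cannot be lowered without a truly subquadratic algorithm for minimum-weight cycles in sparse graphs.
\end{abstract}

\section{Introduction}
Homology counts the independent cycles of a space, but applications such as mesh repair and parameterization need actual cycles, and short ones. Two optimization problems result: find a shortest set of cycles that generates the first homology group, and find a shortest cycle in a prescribed homology class. Busaryev, Cabello, Chen, Dey and Wang~\cite{bccdw} approached both in arbitrary simplicial complexes by attaching to each edge a short vector, its \emph{annotation}, from which the class of any cycle can be read. Their bound for the basis was later improved to roughly matrix multiplication time~\cite{dlw,dnr}.

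Near-linear time is possible for surfaces, and there the central question has been the price of the genus $g$. For a shortest homology basis, the superquadratic bound of Erickson and Whittlesey~\cite{ew} was improved to $O(g^3n\log n)$ by Borradaile, Chambers, Fox and Nayyeri~\cite{bcfn}. A shortest homologous cycle can be found in $2^{O(g)}n\log n$ time~\cite{en,cefn} or in $g^{O(g)}n\log\log n$ time~\cite{insw}. For shortest non-contractible and non-separating cycles, a long line of work~\cite{thomassen,eh,kutz} led to $O(g^2n\log n)$~\cite{cce} and $2^{O(g)}n\log\log n$~\cite{fox}; see the survey~\cite{cdv}. Each of these bounds multiplies $n$ by a function of $g$, because the graph is traversed again for each of many topological choices. We show that this is unnecessary. After near-linear preprocessing, the topological choices can be explored without looking at the graph again.

\paragraph{Annotation.}
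A homology annotation records the class of a curve. Ours records its optimal length. We cover the surface with $O(g)$ triangles and describe a curve by the \emph{word} of edges that it crosses. The distances from the first edge of a word to the last, along curves that follow the word, form a matrix that may be very large. The annotation of the word consists of the four corner entries of this matrix.

Two facts make these four numbers sufficient. First, all the distance functions that arise on one edge are ordered by the Monge property, so each is identified, up to a constant, by the difference of its two end values. We tabulate these functions by eliminating the edges in random order, and we prove that the tables have total size $\Ot(n)$ although they serve exponentially many words. Second, one word is shorter than another for all endpoints as soon as it is shorter at the four corners. A search may therefore discard the dominated words, and we prove that the remaining ones branch only $O(g^2)$ times.

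Several ingredients are due to others. The use of the Monge property for planar distances goes back to work such as~\cite{fr}. We multiply sparse Monge matrices with the algorithm of Gawrychowski, Gorbachev and Kociumaka~\cite{ggk}, which builds on work of Tiskin and Russo. Our size bound adapts the pivot counting of Klein~\cite{klein}. The bound on branching is modelled on the ``one angle, one split'' rule of Chen and Han~\cite{ch} and on Przytycki's bound for arcs that pairwise cross at most once~\cite{prz}.

\paragraph{Applications.}
We obtain the following randomized algorithms. All running times are expected, and $\Ot$ hides powers of $\log n$.
\begin{enumerate}
\item A shortest homology basis can be computed in $\Ot(n+g^4+K)$ time, where $K\le 2gn$ is the number of edges in the output. The weights and classes of its cycles take $\Ot(n+g^4)$ time (Theorem~\ref{thm:basis}). This is near-linear for $g$ up to $n^{1/4}$, whereas the earlier bound is near-linear only for polylogarithmic $g$.
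\item A shortest cycle homologous to a given one can be computed in $\Ot(n)+2^{O(g)}$ time (Theorem~\ref{thm:homologous}). The problem is NP-hard when $g$ is unbounded~\cite{cefn}.
\item With high probability, a shortest non-separating cycle can be found in $\Ot(n+g^3)$ time (Theorem~\ref{thm:basis}) and a shortest non-contractible cycle in $\Ot(n+g^2)$ time (Theorem~\ref{thm:systole}).
\end{enumerate}
Since $g=O(n)$, none of these bounds exceeds $g^3n$, $2^{O(g)}n$ and $g^2n$, respectively, by more than logarithmic factors.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes the terminology and Section~\ref{sec:matrix} develops the matrix tools. Section~\ref{sec:annotation} constructs the annotations, and Section~\ref{sec:routes} shows how to search with them. The three applications are in Section~\ref{sec:optimality}, and Section~\ref{sec:conclusions} lists what remains open. Three auxiliary propositions are proved in the appendix.

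\section{Background}
\label{sec:background}

\paragraph{Surfaces and curves.}
Throughout, $\Sigma$ is a closed connected orientable surface of genus $g\ge1$, and $G$ is a graph embedded on $\Sigma$ so that every face is a disc. It has $n$ vertices, edges and faces in total. Edge weights are positive reals, and arithmetic is exact and has unit cost. A \emph{cycle} is a set of edges in which all degrees are even. Homology is over $\ZZ_2$, so $\homo{1}(\Sigma)$ has dimension $2g$. A \emph{cut graph} is an embedded graph whose complement is an open disc.

We measure curves against the dual graph $G^*$. The weight of a curve in general position is the total weight of the edges of $G^*$ that it crosses, with multiplicity. Listing these edges turns a closed curve into a homotopic closed walk in $G$ of the same weight, so we use curves and walks interchangeably.

\paragraph{Optimization problems.}
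The weight of a cycle is the sum of the weights of its edges.
\begin{problem}
Find $2g$ cycles of minimum total weight whose classes form a basis of $\homo{1}(\Sigma)$.
\end{problem}
\begin{problem}
Given a cycle $z$, find a cycle of minimum weight homologous to $z$.
\end{problem}
\begin{problem}
Find a simple cycle of minimum weight that is non-separating (equivalently, not null-homologous), or one that is non-contractible.
\end{problem}

\paragraph{Tilings and words.}
A \emph{tiling} is a graph $\Delta$ with $O(g)$ edges, called \emph{arcs}, embedded on $\Sigma$ in general position with respect to $G^*$, whose faces are triangles, called \emph{tiles}. Loops and parallel arcs are allowed. The \emph{size} $N$ of $\Delta$ is $n$ plus the number of its crossings with $G^*$.

A \emph{portal} is an arc together with a direction for crossing it. The crossings with $G^*$ divide a portal $e$ into \emph{lanes} $0,\dots,p_e$, numbered from left to right. Lanes $0$ and $p_e$ are \emph{extreme}, and \emph{gap} $x$ is the crossing between lanes $x-1$ and $x$. A \emph{step} goes from a portal through the tile ahead of it and out through one of the two other sides. Each portal is thus left by a left and a right step, and entered by a left and a right step.

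A \emph{word} $w$ is a sequence of portals joined by steps, and $\len(w)$ is the number of steps. Its portals other than the first and the last are \emph{interior}. A word without steps is \emph{trivial}. If $u$ ends at the portal where $v$ starts, $uv$ is their concatenation.

Let $M_w(x,y)$ be the least weight of a curve that goes from lane $x$ of the first portal to lane $y$ of the last and crosses $\Delta$ exactly as $w$ prescribes. For a trivial word it is the weight of the arc between the two lanes. With $\otimes$ denoting the min-plus product,
\[
M_{uv}=M_u\otimes M_v .
\]
A nontrivial word is \emph{closed} if it starts and ends at the same portal. Then
\[
\lambda(w)=\min_x M_w(x,x)
\]
is the least weight of a closed curve that follows $w$, and it does not change when $w$ is rotated. A curve \emph{backtracks} if it leaves a tile through the side by which it entered. A closed curve that meets $\Delta$ and never backtracks follows a closed word.

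The entries of $M_w$ are distances in a plane digraph. Glue copies of tiles along their sides in the pattern of a tree, which gives a disc, and choose a crossing direction for each side. The \emph{network} of this disc has a vertex for each lane and for each region into which $G^*$ divides a tile copy. Regions separated by a piece of an edge of $G^*$ are joined in both directions with the weight of that edge. Each lane has a zero-weight edge from the region behind it and one to the region ahead.

Finally, each arc has a \emph{signature} in $\ZZ_2^{2g}$ such that the signatures of the arcs crossed by a closed curve add up to its homology class. This is the annotation of~\cite{bccdw} for the complex dual to $\Delta$. A tree-cotree decomposition~\cite{eppstein} gives all signatures in $O(g^2)$ time.

\section{Efficient Matrix Operations}
\label{sec:matrix}

For functions $c,c'$ on the lanes of a portal, write $c\preceq c'$ if $c-c'$ is nondecreasing. A matrix $A$ is \emph{Monge} if its columns increase in this order, or equivalently if its rows do. This says that its \emph{densities}
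\[
A(i-1,j)+A(i,j-1)-A(i-1,j-1)-A(i,j)
\]
are nonnegative. The \emph{condensed form} of $A$ consists of its first row, its first column and its nonzero densities. We use two known results.

\begin{proposition}\label{prop:tools}
\textup{(a)~\cite{ggk}} Let $A$ and $B$ be Monge matrices given in condensed form, of total size $s$. Then $A\otimes B$ is Monge. In $O(s\log s)$ time one can compute its condensed form, and a structure that returns any entry, with an index attaining the minimum, in $O(\log s)$ time.

\textup{(b)~\cite{klein}} A plane graph of size $s$ with nonnegative weights can be preprocessed in $O(s\log s)$ time so that distances from vertices of the outer face are available in $O(\log s)$ time, and shortest paths in $O(\log s)$ time per edge.
\end{proposition}

In particular, for rows $\rho\preceq\rho'$ and columns $c\preceq c'$,
\begin{equation}\label{eq:monge}
\rho\otimes c+\rho'\otimes c'\ \le\ \rho\otimes c'+\rho'\otimes c .
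\end{equation}

\begin{definition}[Fan]
A \emph{forward fan} at a portal $e$ is a finite set $\Phi$ of words starting at $e$ that is closed under prefixes, contains the two steps leaving $e$, and contains either both one-step extensions of each of its words or neither. Words of the first kind are \emph{inner}, and the others are \emph{leaves}.
\end{definition}

The \emph{targets} of $\Phi$ are the pairs $(w,y)$ in which $y$ is a lane of the last portal of $w$, and $y$ is extreme if $w$ is inner. We order them from left to right. A leaf lists its lanes. An inner word lists its first lane, the targets below its left extension, those below its right extension, and its last lane. Let $R(\Phi)$ be the matrix with a row for each lane $x$ of $e$, a column for each target $(w,y)$, and entries $M_w(x,y)$. Symmetrically, a \emph{backward fan} consists of words ending at $e$, and its matrix $L(\Phi)$ has a column for each lane of $e$. Every statement about forward fans has a mirror image for backward fans.

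\begin{proposition}\label{prop:fan}
The matrices $R(\Phi)$ and $L(\Phi)$ are Monge.
\end{proposition}
\begin{proof}
Glue one tile copy ahead of each inner word. In the resulting disc, the lanes of $e$ and the targets of nontrivial words can be joined to the boundary without crossings, in the stated order. Hence for lanes $x<x'$ and targets $t<t'$, shortest paths from $x$ to $t'$ and from $x'$ to $t$ share a vertex. Exchanging their ends gives the Monge inequality. It remains to consider the first and last columns, which belong to the trivial word. Across a gap, any column changes by at most the weight of the gap. The first column rises by exactly that weight and the last falls by it.
\end{proof}

Choosing suitable fans gives three facts about words with the same first portal, and their mirror images about rows.
\begin{enumerate}
\item[(F1)] If neither of two words is a prefix of the other, all columns of one matrix precede all columns of the other.
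\item[(F2)] The extreme columns of any two words are comparable.
\item[(F3)] Let $c$ be the last column of the left step. Words that begin with the left step have all their columns $\preceq c$, and those that begin with the right step have all their columns $\succeq c$.
\end{enumerate}

A fan may have exponentially many targets, so we store only its densities. A \emph{slot} of $R(\Phi)$ is a pair of consecutive columns that do not differ by a constant. We keep the slots in a linked list, each with its nonzero densities. Subtract from each column its value at lane $0$ and merge consecutive equal columns. The list gives the condensed form of this \emph{normalized} matrix. The \emph{size} of $\Phi$ is $p_e+1$ plus the number of nonzero densities.

The \emph{slope} of a column $c$ is $c(p_e)-c(0)$. If $c\preceq c'$ have the same slope, they differ by a constant. So a column of the normalized matrix is identified by its slope, and we can find it by binary search. The slopes are obtained from prefix sums of the densities.

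The next bound does not depend on the number of words in the fans.

\begin{proposition}[Total size]\label{prop:size}
Let $S$ be a set of portals. For each $e\in S$ take a forward fan at $e$ whose inner words contain $e$ at most $r$ times and contain no other portal of $S$. The total size of these fans is $O(rN)$.
\end{proposition}
\begin{proof}
In the network of a fan, call an edge $ab$ \emph{tight} for a source $s$ if some shortest path from $s$ to $b$ ends with it. Call it a \emph{pivot} of gap $x$ if it is tight for lane $x-1$ but not for lane $x$. Take a shortest path tree from lane $x-1$. The function $D=\dist(x,\cdot)-\dist(x-1,\cdot)$ is constant across every tree edge that is not a pivot. So the number of its values is at most one more than the number of pivots. Along the targets $D$ is monotone, and its changes are the nonzero densities of gap $x$, apart from at most two that involve the trivial word. It therefore suffices to show that there are $O(rN)$ pivots in total.

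Fix a portal $f$, an edge $ab$ in the network of the tile ahead of $f$, and a number $i\le r$. Let $W$ be the set of inner words, over all the fans, that end at $f$ and contain their own first portal exactly $i$ times. No word of $W$ is a proper suffix of another. Indeed, the two would have the same first portal, since each contains only one portal of $S$, and the longer word would contain it more often.

Glue tile copies behind $f$ so that all words of $W$ run into one copy of $f$, and add the tile ahead of $f$. The pairs $(x,w)$, with $w\in W$ and $x$ a lane of its first portal, are sources on the boundary of this disc. Those with the same $w$ are consecutive. The edge $ab$ is tight for $(x,w)$ exactly when its copy ahead of $w$ is tight for lane $x$ in the fan containing $w$.

We claim that tight and non-tight sources cannot alternate four times along the boundary. Otherwise, take shortest paths from the two tight sources to $a$ and from the two others to $b$. By planarity, a path of the first kind meets a path of the second kind at some vertex $q$. The first path from $q$ onwards, followed by $ab$, is a shortest path from $q$ to $b$. Then $ab$ is tight for the source of the second path, a contradiction.

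Hence each triple $(f,ab,i)$ accounts for at most two pivots, and there are $O(rN)$ triples.
\end{proof}

\section{Annotating Words}
\label{sec:annotation}

\begin{definition}[Annotation]
The \emph{annotation} $\ann(w)$ of a word $w$ consists of the four entries $M_w(x,y)$ with $x$ and $y$ extreme.
\end{definition}

Fix a tiling, an integer $r\ge1$, and a partition of the portals into at most two classes. We eliminate the first class in uniformly random order and then the second class in uniformly random order. The words \emph{earlier} and \emph{later} refer to this order. A word is \emph{legal} if, for every portal $e$, each of its factors that contains no portal later than $e$ contains $e$ at most $r$ times.

For each remaining portal $f$ we maintain a forward fan $\Phi^+(f)$ and a backward fan $\Phi^-(f)$ with two properties.
\begin{enumerate}
\item[(I1)] No word in these fans has a remaining portal in its interior. A nontrivial word from $f$ to a remaining portal $f'$ lies in $\Phi^+(f)$ if and only if it lies in $\Phi^-(f')$. Such a word is a leaf of both fans, and we call it \emph{active}.
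\item[(I2)] Every legal word that starts at $f$ and has only eliminated portals in its interior lies in $\Phi^+(f)$, and symmetrically for $\Phi^-(f)$.
\end{enumerate}
A slot between lanes $y-1$ and $y$ of an active word carries a label with $y$ and a name for the word. The name records the two end portals and points to the word's slots in both lists. Active words without slots are not stored.

\paragraph{Step 1: Single steps.}
Initially each fan consists of the trivial word and two steps. Proposition~\ref{prop:tools}(b), applied to each tile, gives access to the entries of its matrix. The sum of the densities in a rectangle is determined by four entries. Since densities are nonnegative, we find the nonzero ones by recursively quartering the rectangles with positive sum. By Proposition~\ref{prop:size} this takes $\Ot(N)$ time in total.

\paragraph{Step 2: Eliminating a portal $\boldsymbol e$.}
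To \emph{graft} a forward fan $\Psi$ at $e$ onto a leaf $u$ ending at $e$ is to add all words $uv$ with $v\in\Psi$. Call an active word from $e$ to $e$ a \emph{loop}. Put $\Psi^+_1=\Phi^+(e)$. For $j<r$, obtain $\Psi^+_{j+1}$ from a copy of $\Phi^+(e)$ by grafting $\Psi^+_j$ onto every loop. Then, for each remaining $f\ne e$, graft $\Psi^+_r$ onto every active word from $f$ to $e$. Define $\Psi^-_j$ and update the backward fans symmetrically.

In both directions, the new active words are the products $u\,l_1\cdots l_j\,v$ of old active words in which $0\le j<r$, the $l_i$ are loops, and $u$ and $v$ are not. This gives (I1). We name a product of active words by the tuple of its factors, using a dictionary. For (I2), split a legal word at its interior occurrences of $e$. There are at most $r$ of them, and (I2) already holds for the pieces.

All grafts of one fan $\Psi$ require a single multiplication. Compute the densities of $L(\Phi^-(e))\otimes R(\Psi)$ from the normalized matrices by Proposition~\ref{prop:tools}(a). Each of them lies in a row slot of the first factor and a column slot of the second. The rows that belong to an active word $u$ form the matrix $M_u\otimes R(\Psi)$, up to additive constants. This matrix replaces the columns of $u$ in the fan at the first portal of $u$. Its first and last columns are those of $M_u$, because they come from the trivial word. So only the slots labelled $u$ change. We replace them by the densities whose row slot is labelled $u$, grouped by column slot, and turn each label $(v,y)$ into $(uv,y)$. If $u$ has no slots, then neither has $M_u\otimes R(\Psi)$, and there is nothing to do.

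\paragraph{Step 3: Tables.}
For all $i,j\le r$ we store the product of the normalized matrices of $L(\Psi^-_i)$ and $R(\Psi^+_j)$, as in Proposition~\ref{prop:tools}(a). Write $F_{ij}(\theta,\theta')$ for its entry in the row of slope $\theta$ and the column of slope $\theta'$. If row $x$ of $M_u$ occurs in $L(\Psi^-_i)$ and column $y$ of $M_v$ occurs in $R(\Psi^+_j)$, then
\begin{equation}\label{eq:compose}
M_{uv}(x,y)=M_u(x,0)+M_v(0,y)+F_{ij}\bigl(M_u(x,p_e)-M_u(x,0),\ M_v(p_e,y)-M_v(0,y)\bigr).
\end{equation}
The lookup also returns a lane of $e$ that attains the minimum.

\begin{theorem}\label{thm:annotation}
After preprocessing in $r^{O(1)}\Ot(N)$ expected time, the following operations are possible.
\begin{enumerate}
\item[\textup{(a)}] If $uv$ is legal and the portal joining $u$ to $v$ is a latest interior portal of $uv$, compute $\ann(uv)$ from $\ann(u)$ and $\ann(v)$ in $\Ot(1)$ time.
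\item[\textup{(b)}] If $w$ is a legal closed word that starts at its latest portal, compute $\lambda(w)$ in $\Ot(\len(w))$ time.
\item[\textup{(c)}] For such a word, list a closed curve of weight $\lambda(w)$ that follows $w$ in $\Ot(\len(w)^2+K)$ time, where $K$ is its number of edges.
\end{enumerate}
\end{theorem}
\begin{proof}
At any moment, consider for each remaining portal $e$ the fans $\Psi^\pm_j$ that would be built if $e$ were eliminated next. For fixed $j$ and sign, they satisfy the hypothesis of Proposition~\ref{prop:size}, with $S$ the set of remaining portals. Their total size is therefore $O(r^2N)$. Steps 2 and 3 take time near-linear in the size of the fans of $e$, times $r^{O(1)}$. The next portal is uniform among the $i$ remaining portals of its class, so its expected cost is $r^{O(1)}\Ot(N/i)$. Summing over $i$ gives the preprocessing time.

For (a), let $e$ be the joining portal. By legality and (I2), $u\in\Psi^-_r$ and $v\in\Psi^+_r$. Their extreme rows and columns occur in these fans, so four applications of \eqref{eq:compose} give $\ann(uv)$.

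For (b), let $e$ be the first portal of $w$. Then $w$ is a product of $j\le r$ loops, so it is a leaf of both $\Psi^-_j$ and $\Psi^+_j$. Put $M=M_w$ and
\[
\mu(x)=(M\otimes M)(x,x)-M(x,x).
\]
If $z$ attains the minimum in $(M\otimes M)(x,x)$, the Monge inequality gives $\mu(x)\ge M(z,z)\ge\lambda(w)$. If $x$ minimizes $M(x,x)$, then $\mu(x)\le\lambda(w)$. Hence $\lambda(w)=\min_x\mu(x)$, and at a minimizer the lane $z$ satisfies $M(z,z)=\lambda(w)$. By \eqref{eq:compose},
\[
\mu(x)=M(0,0)+Q(x)+F_{jj}(\theta_x,\theta'_x).
\]
Here $Q(x)$ is the sum of the densities of $M$ with both indices at most $x$, and $\theta_x,\theta'_x$ are the slopes of row $x$ and column $x$. These three quantities change only at indices of nonzero densities. So we can minimize $\mu(x)-M(0,0)$ with $O(1)$ lookups per density.

We do this during Step 3 for every product of $j$ loops that has slots, which stays within the time bound. The result is stored under $j$ and the slope of the word's first column. This key is unique, since the slope strictly decreases across each such leaf. At query time, compute $\ann(w)$ by splitting recursively at latest interior portals and using (a). The annotation shows whether $M$ has a nonzero density. If so, we retrieve the stored result. If not, $\mu$ is constant and we evaluate $\mu(0)$.

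For (c), we know an optimal lane $z$ of the first portal. Consider more generally a legal word whose two end portals are no earlier than its interior ones. Split it as $uv$ at the first interior occurrence of a latest interior portal $f$. Both parts have the same property. When $f$ was eliminated, $u$ was a leaf of $\Psi^-_1$ and $v$ was a leaf of some $\Psi^+_j$, so \eqref{eq:compose} applies to all lanes $x,y$. We can thus evaluate any entry $M_{uv}(x,y)$ recursively with $O(\len(uv))$ lookups, since each piece needs only the extreme lanes and $x,y$. The top lookup gives the lane used at $f$. Recursing on both parts gives the lanes at all portals, and Proposition~\ref{prop:tools}(b) lists the paths between them.
\end{proof}

\section{Searching with Annotations}
\label{sec:routes}

A \emph{search graph} is a digraph whose nodes are labelled with portals and whose edges are labelled with steps between the corresponding portals. The edges leaving a node have distinct labels, and so do the edges entering it. Some nodes with no entering edge are designated as \emph{sources}. A \emph{route} is a walk from a source, and we identify it with its word.

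To break ties, order words first by length and then lexicographically. This order is compatible with concatenation. Let $u'$ and $u$ be routes with the same source and the same last node. We say that $u'$ \emph{beats} $u$ at $(x,y)$ if the pair $(M_{u'}(x,y),u')$ is lexicographically smaller than $(M_u(x,y),u)$. It \emph{dominates} $u$ if it beats $u$ at every $(x,y)$. Domination is a strict partial order, and it is preserved when both routes are extended by the same step. So prefixes of undominated routes are undominated. A \emph{fork} is a route with two undominated one-step extensions.

\begin{proposition}\label{prop:forks}
In a search graph with $m$ nodes:
\begin{enumerate}
\item[\textup{(a)}] $u'$ dominates $u$ if it beats $u$ at the four pairs of extreme lanes;
\item[\textup{(b)}] there are at most $m(m+1)$ forks.
\end{enumerate}
\end{proposition}
\begin{proof}
If two distinct routes end at the same node, neither word is a suffix of the other. Indeed, a walk is determined by its word and its last node, and no edge enters a source. By the mirror image of (F1), all rows of one matrix precede all rows of the other.

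Hence $M_{u'}(x,y)-M_u(x,y)$ is monotone in $y$ for every $x$. By (F2) it is monotone in $x$ when $y$ is extreme. Its maximum is therefore attained at a pair of extreme lanes, which gives (a).

For (b), fix a node $v$ with left and right leaving edges $\tau_L,\tau_R$. Let $c$ be the last column of $M_{\tau_L}$. For a walk $b$ ending at $v$, put $c_b=M_b\otimes c$, which is an extreme column of $M_{b\tau_L}$. We first prove the following.
\begin{quote}
$(*)$ If $u$ is a fork ending at $v$, no route $u'$ with the same source and last node satisfies $(c_{u'}(x),u')<(c_u(x),u)$ for all $x$.
\end{quote}
Suppose that $u'$ does, and that its rows precede those of $u$. By (F3) and \eqref{eq:monge},
\[
M_{u'\tau_L}(x,y)-M_{u\tau_L}(x,y)\le c_{u'}(x)-c_u(x)\qquad\text{for all }x,y.
\]
So $u'\tau_L$ dominates $u\tau_L$. If the rows of $u'$ follow those of $u$, the same argument shows that $u'\tau_R$ dominates $u\tau_R$. Either conclusion contradicts that $u$ is a fork.

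The suffixes of the forks ending at $v$ form a tree under extension to the left, and its leaves are these forks. A branch point of the tree is a walk $b$ from a node $q$ to $v$ such that both $\sigma_Lb$ and $\sigma_Rb$ are suffixes of forks, where $\sigma_L,\sigma_R$ are the edges entering $q$. We show that each node $q$ has at most one branch point.

Suppose that $b\ne b'$ are two, and let $\rho$ be the last row of $M_{\sigma_L}$. We may assume that $(\rho\otimes c_{b'},b')<(\rho\otimes c_b,b)$. The columns $c_b$ and $c_{b'}$ are comparable by (F2). If $c_{b'}\preceq c_b$, take a fork $ab$ in which $a$ ends with $\sigma_L$. All rows of $M_a$ are $\preceq\rho$ by the mirror image of (F3), so \eqref{eq:monge} gives
\[
c_{ab'}(x)-c_{ab}(x)\le\rho\otimes c_{b'}-\rho\otimes c_b\qquad\text{for all }x.
\]
Then $ab'$ contradicts $(*)$. If $c_b\preceq c_{b'}$, use a fork in which $a$ ends with $\sigma_R$ instead.

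The tree is binary and has at most $m$ branch points, so at most $m+1$ forks end at $v$.
\end{proof}

When the undominated routes are finite in number, the number of maximal ones is the number of sources plus the number of forks. By (a), testing a route against a stored set of routes is a dominance query in four dimensions. A range tree supports such queries and insertions in polylogarithmic time.

\begin{proposition}[Short words]\label{prop:short}
Suppose each portal $f$ carries an element $\varphi(f)$ of a finite group $H$. Let the \emph{value} of a word be the product of the elements of its portals after the first. For all $h\in H$ together, we can find a closed word that minimizes $\lambda$ among those of value $h$ and length at most $k$, in expected time
\[
(k\log(n|H|))^{O(1)}\,(N+|H|^2g^2).
\]
Within the same bound we can list the corresponding curve for any given $h$.
\end{proposition}
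\begin{proof}
Apply Theorem~\ref{thm:annotation} with one class and $r=k+1$, so that every word of length at most $k$ is legal. Take the search graph with nodes $(f,h,j)$ for $0\le j\le k$ and sources $(f,1,0)$. For each step from $f$ to $f'$ it has edges from $(f,h,j)$ to $(f',h\varphi(f'),j+1)$. It has $m=O(|H|gk)$ nodes, and hence $O(km^2)$ undominated routes.

We compute them layer by layer. Extend each undominated route in both ways, annotate the results, and discard those dominated by another result. This is correct because every dominated route is dominated by an undominated one. Finally, evaluate $\lambda$ for each undominated route whose word is closed, after rotating it to start at its latest portal. An optimal word is either undominated or dominated by an undominated closed word of the same value, for which $\lambda$ is no larger.
\end{proof}

\section{Optimality for $\boldsymbol 1$-cycles}
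\label{sec:optimality}

Our tilings are obtained from cut graphs. The arcs of the cut graph are called \emph{cut arcs}, and the added ones \emph{diagonals}.

\begin{proposition}\label{prop:polygon}
Let $\Gamma$ be a cut graph with $O(g)$ arcs and $O(n)$ crossings with $G^*$. In $\Ot(n)$ time we can extend it to a tiling of size $\Ot(n)$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] A word consisting of diagonals repeats none of them and has length $O(\log(2g))$.
\item[\textup{(b)}] Between any two of its lanes, a diagonal is a shortest curve within either adjacent tile.
\item[\textup{(c)}] A curve in the disc $\Sigma\setminus\Gamma$ can be replaced by one in this disc with the same ends and no larger weight that crosses diagonals $O(\log(2g))$ times.
\end{enumerate}
\end{proposition}

\subsection{Shortest homology basis}
\label{sec:basis}

We first choose a cut graph made of shortest paths. Let $T$ be a shortest path tree with root $s$. A tree-cotree decomposition~\cite{eppstein} gives $2g$ edges that form a cut graph together with $T$. On each of these edges, mark the point where the distances from $s$ through the two ends agree, subdividing the edge if necessary. Repeatedly delete vertices of degree one. As the vertices of $\Gamma$ take the marked points, the remaining vertices of degree at least three, and the remaining vertex closest to $s$ in $T$. Each of the $O(g)$ arcs of $\Gamma$ is then part of a shortest path from $s$.

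Extend $\Gamma$ by Proposition~\ref{prop:polygon}. We call the result the \emph{geodesic tiling}.

\begin{proposition}\label{prop:crossings}
Let $\varphi\colon\homo{1}(\Sigma)\to\ZZ_2^d$ be linear, and let $h\ne0$ be in its image. Some shortest closed curve with $\varphi=h$ follows a closed word of the geodesic tiling and crosses each cut arc at most $d$ times.
\end{proposition}
\begin{proof}
Among the shortest such curves take one with the fewest crossings with the tiling. It meets $\Gamma$, since $h\ne0$. It does not backtrack, since a backtrack could be replaced by a curve running along the arc.

Suppose it crosses a cut arc $j>d$ times. The crossings split it into $j$ pieces. Close each piece along the arc. The resulting values of $\varphi$ add up to $h$. Some nonempty set of them adds up to $0$, and this set is proper because $h\neq0$. Replace each piece in the set by a curve along the arc. This keeps the value, does not increase the weight, and removes a crossing, a contradiction.
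\end{proof}

The words in Proposition~\ref{prop:crossings} can have length of order $g$, and we cannot afford a layer for each length. We explore routes in order of a key instead. For a word $w$ that ends at a portal $f$ of total weight $|f|$, put
\[
\kappa(w)=M_w(0,0)+M_w(0,p_f)-|f|.
\]

\begin{proposition}\label{prop:key}
In the geodesic tiling, extending a word by a step does not decrease $\kappa$.
\end{proposition}

Apply Theorem~\ref{thm:annotation} once to the geodesic tiling, with $r=3$, the diagonals as the first class, and the cut arcs as the second. This takes $\Ot(n)$ expected time. For a linear form $\alpha$ on $\homo{1}(\Sigma)$, call a closed curve \emph{odd} if $\alpha$ takes the value $1$ on it.

\begin{proposition}\label{prop:odd}
Given $\alpha\ne0$, chosen independently of the elimination order, we can find the word and the weight of a shortest odd closed curve in $\Ot(g^3)$ expected time. The word returned does not depend on the elimination order.
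\end{proposition}
\begin{proof}
Consider the digraph with nodes $(f,b)$, where $f$ is a portal and $b\in\ZZ_2$. A step into $f$ adds to $b$ the value of $\alpha$ on the signature of $f$. List the portals of the cut arcs as $e_1,e_2,\dots$ in a fresh uniformly random order, and let $S_i=\{e_1,\dots,e_i\}$. Obtain a search graph $\Omega_i$ by splitting each node over $S_i$ into a source, which keeps the leaving edges, and a sink, which keeps the entering edges. For each $i$ we list the undominated routes of $\Omega_i$ from the source $(e_i,0)$. We evaluate $\lambda$ on those that reach the sink $(e_i,1)$ and return the best.

\emph{Correctness.} Take the curve of Proposition~\ref{prop:crossings} with $d=1$, and let $i$ be least such that its word contains $e_i$. Rotated to start at $e_i$, this word is a route of $\Omega_i$ from $(e_i,0)$ to $(e_i,1)$.

If a route visits a node over a cut arc twice, deleting the part in between gives a route that dominates it, because the arc is a shortest path. By Proposition~\ref{prop:polygon}(a), the routes without such repetitions have length $\Ot(g)$, so they are finite in number. Consequently every dominated route is dominated by an undominated one, and the search meets an odd closed word with optimal $\lambda$.

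An undominated route contains each portal of a cut arc at most twice. Its one-step extensions, and its rotations if it is closed, contain each such portal at most three times. By Proposition~\ref{prop:polygon}(a) they are legal.

\emph{The search.} Keep a priority queue of routes ordered by the pair $(\kappa(u),u)$, starting with the trivial route. Remove the smallest route. If a kept route dominates it, discard it. Otherwise keep it and insert its extensions. A proper prefix of a route comes before it in this order by Proposition~\ref{prop:key}, and so does any route that dominates it. By induction along the order, exactly the undominated routes are kept. Ties between words are resolved in $\Ot(1)$ time with jump pointers in the tree of routes.

\emph{Annotations.} Call an interior position of a word a \emph{record} if its portal is later than all interior portals to its right. Each route stores the annotations of the pieces into which its records cut it. When a step is appended, the old last portal becomes a record. From right to left, we merge the pieces around the old records that it displaces. Merging all pieces from right to left then gives the annotation of the new route. Every merge is at a latest interior portal of the merged word, so Theorem~\ref{thm:annotation}(a) applies.

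The annotations are exact, so the routes examined do not depend on the elimination order. In a fixed word, a portal followed by $j$ other distinct interior portals of its class is a record with probability at most $1/(j+1)$. The expected number of records is thus $O(\log(2g))$, and each route costs $\Ot(1)$ expected time.

\emph{Running time.} The graph $\Omega_i$ has $O(g)$ nodes and depends only on the set $S_i$. By Proposition~\ref{prop:forks} it has $O(g^2)$ maximal undominated routes over all its sources. Given $S_i$, the portal $e_i$ is uniform in $S_i$, so in expectation $O(g^2/i)$ of them start at $(e_i,0)$. Each has $\Ot(g)$ prefixes and needs at most one evaluation of $\lambda$, which costs $\Ot(g)$. Summing $\Ot(g^3/i)$ over $i$ gives the bound.
\end{proof}

\begin{theorem}\label{thm:basis}
The weights, classes and words of a shortest homology basis can be computed in $\Ot(n+g^4)$ expected time. Its cycles can be listed in $\Ot(g^3+K)$ further time, where $K\le2gn$ is their total number of edges. A shortest non-separating cycle can be found with high probability in $\Ot(n+g^3)$ expected time.
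\end{theorem}
\begin{proof}
We follow de Pina's scheme~\cite{depina}, as used for homology in~\cite{bcfn,dlw}. For $i=1,\dots,2g$, let $\alpha_i$ be a nonzero linear form that vanishes on the classes of $C_1,\dots,C_{i-1}$, and let $C_i$ be a shortest cycle with $\alpha_i(C_i)=1$. Then $C_1,\dots,C_{2g}$ is a shortest homology basis.

Every odd cycle or closed walk contains an odd simple cycle, and weights are positive. So a shortest odd closed curve is a simple cycle and can serve as $C_i$. Proposition~\ref{prop:odd} finds its word, and the signatures give its class. We obtain $\alpha_i$ by Gaussian elimination. By induction, no $\alpha_i$ depends on the elimination order, so the same tables serve all $2g$ rounds. Theorem~\ref{thm:annotation}(c) lists the cycles.

A fixed shortest non-separating cycle is odd for a uniformly random $\alpha$ with probability $1/2$, and every odd simple cycle is non-separating. So $O(\log n)$ calls to Proposition~\ref{prop:odd} prove the last claim.
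\end{proof}

\subsection{Shortest homologous cycle}

\begin{theorem}\label{thm:homologous}
A shortest cycle homologous to a given cycle $z$ can be computed in $\Ot(n)+2^{O(g)}$ expected time.
\end{theorem}
\begin{proof}
Use the geodesic tiling. By Propositions~\ref{prop:crossings} and~\ref{prop:polygon}(a), every nonzero class $h$ contains a shortest closed curve that follows a word of length at most $k=O(g^2\log(2g))$. Proposition~\ref{prop:short}, applied to the signatures, gives the weights $\lambda_h$ of all these curves.

As in~\cite{en,bccdw}, it remains to combine them. A cycle is an edge-disjoint union of closed walks, and the sum of closed walks is a cycle of no larger weight. So the optimum is the least value of $\lambda_{h_1}+\dots+\lambda_{h_j}$ over $h_1+\dots+h_j=[z]$. This is a shortest path problem on the $4^g$ classes. An optimal solution uses independent classes, so $j\le2g$. We list these curves and add them.

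To find $[z]$, choose a base point in each face of $G^*$. Propagate signatures from it to the regions of that face. This gives a signature for each edge of $G$ in $O(gN)$ time, and we add these over $z$.

The total time is $(g\log n)^{O(1)}(n+2^{O(g)})$. This is $\Ot(n)+2^{O(g)}$, as one sees by separating the cases $g\le\log n$ and $g>\log n$.
\end{proof}

\subsection{Shortest non-contractible cycle}

Here we choose the tiling so that the optimal cycle has a word of polylogarithmic length. We use exponential start time clustering~\cite{mpvx}. Given $\beta>0$, it partitions $G$ into clusters with rooted spanning trees in $O(n\log n)$ time. With probability at least $1-1/n$, all the trees have radius at most $2\ln n/\beta$. An edge of weight $w$ joins two different clusters with probability at most $2\beta w$.

We also need to remove backtracks. We do this by the repeated local shortening of Colin de Verdi\`ere and Lazarus~\cite{cl}, stopped after a few rounds.

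\begin{proposition}\label{prop:tighten}
Let $\Delta$ be a tiling of size $N$ in which all vertices have degree at least two, and let $k\geq1$. In $k^{O(1)}\Ot(N)$ time we can redraw it as a tiling of size $O(kN)$ with the following property. Every non-contractible closed curve that crosses $\Delta$ at most $k$ times is homotopic to a curve of no larger weight that follows a closed word of length at most $k$ in the new tiling.
\end{proposition}

\begin{theorem}\label{thm:systole}
A shortest non-contractible cycle can be found with high probability in $\Ot(n+g^2)$ expected time.
\end{theorem}
\begin{proof}
Triangulate the faces of $G$ with very heavy edges, so that $G^*$ has degree at most three. Fix an optimal cycle $C$, of weight $\ell$.

For a spanning tree $T$, obtain $\Gamma(T)$ from the duals of the edges outside $T$ by repeatedly deleting vertices of degree one. It is a cut graph with $O(g)$ branch vertices. If the fundamental cycle of an edge is contractible, then it bounds a disc, and the duals of the non-tree edges in this disc form a tree attached by that edge. So the dual of that edge is not in $\Gamma(T)$.

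\emph{The scale.} Let $T$ be a minimum spanning tree, and let $W$ be the least weight of an edge whose dual is in $\Gamma(T)$. Its fundamental cycle is non-contractible and has weight at most $nW$. Every non-contractible cycle crosses $\Gamma(T)$. Hence $W\le\ell\le nW$. We try $O(\log n)$ values of $\ell'$, one of which satisfies $\ell'\le\ell<2\ell'$.

\emph{The tiling.} Cluster $G$ with $\beta=16\ln n/\ell'$, and now let $T$ be a spanning tree that contains the cluster trees. Suppose that all radii are at most $\ell'/8$. An edge of weight at most $\ell'/2$ inside a cluster then has a fundamental cycle of weight less than $\ell$, so its dual is not in $\Gamma(T)$. The cycle $C$ has at most three heavier edges. In expectation at most $64\ln n$ of its edges join different clusters. So with constant probability $C$ crosses $\Gamma(T)$ only $O(\log n)$ times.

Move $\Gamma(T)$ slightly into general position. Since $G^*$ has degree at most three, this creates $O(n)$ crossings with $G^*$, and it does not change the crossings with $G$. Take the branch vertices as vertices and apply Proposition~\ref{prop:polygon}. Then apply Proposition~\ref{prop:tighten} with a suitable $k=O(\log^2n)$. We obtain a tiling of size $\Ot(n)$. With constant probability, some curve homotopic to $C$ and of weight $\ell$ follows one of its closed words of length at most $k$.

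\emph{Detecting non-contractibility.} Let $H$ be the dihedral group of order $8$, and let $\varphi\colon\pi_1(\Sigma)\to H$ be a uniformly random homomorphism. We claim that $\varphi(C)\ne1$ with constant probability. The commutator subgroup of $H$ has order two, and a uniform pair has a nontrivial commutator with probability $3/8$. A product of $j\ge1$ independent commutators is therefore nontrivial with probability $(1-4^{-j})/2\in[3/8,1/2]$.

Choose standard generators $a_1,b_1,\dots,a_g,b_g$ such that $C$ is $a_1$ if it is non-separating, and $[a_1,b_1]\cdots[a_j,b_j]$ with $0<j<g$ otherwise. Give the generators independent uniform values. Then $\varphi$ is distributed as this assignment conditioned on the surface relation, which holds with probability at least $1/2$. In the first case, the relation holds and $\varphi(a_1)\ne1=\varphi(b_1)$ with probability at least $\frac78\cdot\frac18\cdot\frac12$. In the second case, the products of the first $j$ and of the last $g-j$ commutators are both nontrivial with probability at least $9/64$, and then the relation holds. This proves the claim.

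To sample $\varphi$, take a tree-cotree decomposition of the tiling. Give the value $1$ to the arcs of the cotree and uniform values to the $2g$ leftover arcs, with opposite portals receiving inverse values. Determine the values on the tree, from the leaves up, so that the product around each vertex is $1$. Accept if this also holds at the root. Each homomorphism arises from exactly one choice, so a trial succeeds with probability at least $1/2$. It takes $O(g)$ time.

Proposition~\ref{prop:short} now finds the best closed word of length at most $k$ and value different from $1$ in $\Ot(n+g^2)$ expected time. The result is always non-contractible, and with constant probability it has weight $\ell$. We repeat $O(\log n)$ times for each $\ell'$ and list the best curve. A shortest non-contractible closed walk is a simple cycle.
\end{proof}

The exponent of $g$ in Theorem~\ref{thm:systole} meets a familiar barrier. Embed any connected weighted graph with $m$ edges, join all its faces by handles, and add very heavy edges to make the faces discs. The size and the genus are $O(m)$, and every simple cycle of the original graph is now non-separating. An algorithm with running time $\Ot(n+g^{2-\varepsilon})$ for a shortest non-contractible cycle, non-separating cycle or homology basis would therefore find a minimum-weight cycle in $\Ot(m^{2-\varepsilon})$ time, for $0<\varepsilon\le1$. We know of no such algorithm; see~\cite{lvw} for reductions to this problem.

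\section{Conclusions}
\label{sec:conclusions}

Four distances per word, and tables of near-linear size, are enough to compare the topologically different routes on a surface. As a result, the size of the graph and the genus contribute separately to the cost of finding shortest homology bases, shortest homologous cycles and shortest non-trivial cycles.

Only for non-contractible cycles do we reach the quadratic barrier. For non-separating cycles and homology bases we do not know whether the exponents $3$ and $4$ can be lowered. One factor of $g$ is spent following routes through stretches where they do not fork. For the basis, another is spent on the $2g$ separate searches. It is natural to ask for $\Ot(n+g^\omega)$ time, where $\omega$ is the exponent of matrix multiplication.

We have not tried to reduce the logarithmic factors, and for constant genus the earlier algorithms remain faster. Our proofs assume an undirected graph on a closed orientable surface. They rely on the planarity of the tiles and give no improvement for arbitrary simplicial complexes.

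\begin{thebibliography}{99}

\bibitem{bcfn}
G.~Borradaile, E.~W. Chambers, K.~Fox, and A.~Nayyeri.
\newblock Minimum cycle and homology bases of surface-embedded graphs.
\newblock {\em J. Comput. Geom.}, 8(2), 2017. arXiv:1607.05112.

\bibitem{bccdw}
O.~Busaryev, S.~Cabello, C.~Chen, T.~K. Dey, and Y.~Wang.
\newblock Annotating simplices with a homology basis and its applications.
\newblock In {\em Proc. SWAT}, 2012. arXiv:1107.3793.

\bibitem{cce}
S.~Cabello, E.~W. Chambers, and J.~Erickson.
\newblock Multiple-source shortest paths in embedded graphs.
\newblock {\em SIAM J. Comput.}, 42(4), 2013.

\bibitem{cefn}
E.~W. Chambers, J.~Erickson, K.~Fox, and A.~Nayyeri.
\newblock Minimum cuts in surface graphs.
\newblock {\em SIAM J. Comput.}, 52(1):156--195, 2023.

\bibitem{ch}
J.~Chen and Y.~Han.
\newblock Shortest paths on a polyhedron.
\newblock In {\em Proc. SoCG}, 1990.

\bibitem{cdv}
{\'E}.~Colin~de Verdi{\`e}re.
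\newblock Computational topology of graphs on surfaces.
\newblock arXiv:1702.05358, 2017.

\bibitem{cl}
{\'E}.~Colin~de Verdi{\`e}re and F.~Lazarus.
\newblock Optimal system of loops on an orientable surface.
\newblock {\em Discrete Comput. Geom.}, 33(3), 2005.

\bibitem{depina}
J.~C. de~Pina.
\newblock {\em Applications of Shortest Path Methods}.
\newblock PhD thesis, University of Amsterdam, 1995.

\bibitem{dlw}
T.~K. Dey, T.~Li, and Y.~Wang.
\newblock Efficient algorithms for computing a minimal homology basis.
\newblock In {\em Proc. LATIN}, 2018. arXiv:1801.06759.

\bibitem{dnr}
A.~Dhar, V.~Natarajan, and A.~Rathod.
\newblock Fast algorithms for minimum homology basis.
\newblock arXiv:2109.04567.

\bibitem{eppstein}
D.~Eppstein.
\newblock Dynamic generators of topologically embedded graphs.
\newblock In {\em Proc. SODA}, pages 599--608, 2003.

\bibitem{eh}
J.~Erickson and S.~Har-Peled.
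\newblock Optimally cutting a surface into a disk.
\newblock {\em Discrete Comput. Geom.}, 31(1), 2004.

\bibitem{en}
J.~Erickson and A.~Nayyeri.
\newblock Minimum cuts and shortest non-separating cycles via homology covers.
\newblock In {\em Proc. SODA}, pages 1166--1176, 2011.

\bibitem{ew}
J.~Erickson and K.~Whittlesey.
\newblock Greedy optimal homotopy and homology generators.
\newblock In {\em Proc. SODA}, pages 1038--1046, 2005.

\bibitem{fr}
J.~Fakcharoenphol and S.~Rao.
\newblock Planar graphs, negative weight edges, shortest paths, and near linear time.
\newblock {\em J. Comput. Syst. Sci.}, 72(5), 2006.

\bibitem{fox}
K.~Fox.
\newblock Shortest non-trivial cycles in directed and undirected surface graphs.
\newblock In {\em Proc. SODA}, 2013. arXiv:1111.6990.

\bibitem{ggk}
P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka.
\newblock Core-sparse Monge matrix multiplication: Improved algorithm and applications.
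\newblock arXiv:2408.04613.

\bibitem{insw}
G.~F. Italiano, Y.~Nussbaum, P.~Sankowski, and C.~Wulff-Nilsen.
\newblock Improved algorithms for min cut and max flow in undirected planar graphs.
\newblock In {\em Proc. STOC}, pages 313--322, 2011.

\bibitem{klein}
P.~N. Klein.
\newblock Multiple-source shortest paths in planar graphs.
\newblock In {\em Proc. SODA}, 2005.

\bibitem{kutz}
M.~Kutz.
\newblock Computing shortest non-trivial cycles on orientable surfaces of bounded genus in almost linear time.
\newblock In {\em Proc. SoCG}, 2006.

\bibitem{lvw}
A.~Lincoln, V.~Vassilevska~Williams, and R.~Williams.
\newblock Tight hardness for shortest cycles and paths in sparse graphs.
\newblock In {\em Proc. SODA}, 2018.

\bibitem{mpvx}
G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu.
\newblock Improved parallel algorithms for spanners and hopsets.
\newblock In {\em Proc. SPAA}, 2015. arXiv:1309.3545.

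\bibitem{prz}
P.~Przytycki.
\newblock Arcs intersecting at most once.
\newblock {\em Geom. Funct. Anal.}, 25, 2015. arXiv:1402.1570.

\bibitem{thomassen}
C.~Thomassen.
\newblock Embeddings of graphs with no short noncontractible cycles.
\newblock {\em J. Combin. Theory Ser. B}, 48(2), 1990.

\end{thebibliography}

\appendix
\section{Omitted proofs}

\noindent{\bf Proof of Proposition~\ref{prop:polygon}.}
Cutting along $\Gamma$ gives a polygon with $O(g)$ sides. Split it by one diagonal. Whenever a subpolygon is bounded by a diagonal and a chain of at least three sides, join the middle vertex of the chain to those ends of the chain that are not adjacent to it, and recurse. The recursion has depth $O(\log(2g))$, and the dual tree of the triangulation has diameter $O(\log(2g))$. A word of diagonals is a path in this tree, which gives (a).

Draw each diagonal as a shortest curve in the current subpolygon, using a simple path in the graph of its regions. This gives (b). A simple path crosses each piece of an edge of $G^*$ in the subpolygon at most once. By induction, each piece in the original polygon has at most one part in each subpolygon and crosses each diagonal at most once. It therefore follows a path in the dual tree. So the size is $O(n\log(2g))$, and each level of the recursion takes $\Ot(n)$ time.

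For (c), consider the diagonals in the order in which they were drawn. If the part of the curve in the current subpolygon crosses the diagonal more than once, reroute it along the diagonal between its first and last crossings. This does not increase the weight and leaves at most one crossing. In the end the curve follows a path in the dual tree.
\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:key}.}
Let $w$ end at $f$. By symmetry consider the left step, which leads to a portal $f'$. Let $\rho$ and $\rho'$ be row $0$ of the matrices of $w$ and of its extension. Write $d$ for distance in the tile ahead of $f$, and $f[x,y]$ for the weight of $f$ between two lanes. Since a curve can run along $f$, we have $\rho(y)\le\rho(x)+f[x,y]$. Every arc of the geodesic tiling is shortest within its tiles, and lane $0$ of $f$ and lane $0$ of $f'$ border the same region. Hence
\[
\rho'(0)=\min_z\bigl(\rho(z)+f[z,0]\bigr)=\rho(0).
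\]
Let $q$ be the last lane of $f'$, and choose $z$ with $\rho'(q)=\rho(z)+d(z,q)$. Then
\[
|f'|\le f[0,z]+d(z,q)\qquad\text{and}\qquad \rho(p_f)\le\rho(z)+f[z,p_f].
\]
Adding these gives $\rho(p_f)-|f|\le\rho'(q)-|f'|$, as required.
\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:tighten}.}
On an orientable surface, gluing two sides of one triangle to each other creates a vertex of degree one. So each arc $a$ separates two different tiles. Gluing these along $a$ gives a quadrilateral $Q_a$, whose interior is an open disc in $\Sigma$. Colour the arcs with five colours so that the sides of each tile have different colours. In one round, take one colour and redraw each arc $a$ of that colour as a shortest curve in $Q_a$ between the same corners, using a simple path in the graph of regions. Perform $5k$ rounds, taking the colours cyclically.

The new arc crosses each piece of an edge of $G^*$ in $Q_a$ at most once. If the piece has both ends on the boundary of $Q_a$, it is crossed only when the old arc also separated these ends. Only the two end pieces of an edge of $G^*$ can therefore gain a crossing in a round. So the size remains $O(kN)$, and the time bound follows.

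We deform a given non-contractible curve along with the tiling. It does not stay inside the disc $Q_a$. Each of its passages through $Q_a$ can be rerouted along the new arc, without increasing its weight, so that it crosses the arc at most once. It then crosses the new arc exactly when it crossed the old one an odd number of times. Thus a round never increases the number of crossings, and it leaves their cyclic sequence unchanged unless it decreases their number.

A backtrack consists of two consecutive crossings of some arc $a$, and these lie in one passage through $Q_a$. So while the curve backtracks, any five consecutive rounds decrease the number of crossings. A sequence without backtracks is left unchanged. After $5k$ rounds the curve has no backtrack and at most $k$ crossings. It has at least one, since it is non-contractible.
\qed

\end{document}
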